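\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\hX}{\hat{\mathcal{X}}}
\newcommand{\hQ}{\hat{\mathcal{Q}}}
\newcommand{\Span}{\mathcal{C}}
\newcommand{\T}{^{\mathrm{T}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\title{Nearest Neighbor Search for Low-Dimensional Flats\\ in Polynomial Space and Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data that are known only up to a linear variation are modeled by low-dimensional flats of a high-dimensional space. We prove that, for fixed $j$, $k$ and $\eps$, any $L$ flats of dimension $k$ in $\R^N$ can be stored in space $NL^{O((j+1)(k+1)+\eps^{-2})}$ so that a $(1+\eps)$-approximate nearest neighbor of a query flat of dimension $j$ is found in time $O(N\log^2L)$ with high probability. Polynomial space with polylogarithmic query time was previously known only for point queries on points or lines. For point queries on flats of dimension $k\ge2$ the space was quasi-polynomial. For flat queries on points, the best query time in polynomial space exceeded $L^{j/(j+1)}$. The proof builds on the decomposition behind the restricted isometry property of subspaces: the component along a reference flat is kept exactly, and only the remainder is compressed.
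\end{abstract}

\section{Introduction}

This paper concerns nearest neighbor search when the stored objects and the query are flats, that is, affine subspaces. It shows that flats of any fixed dimension can be searched approximately with the resources known to suffice for points, however large the ambient dimension is.

\subsection{Motivation}

Flats describe images of a scene under changing light, records with a few missing entries, and signals with a given sparse support \cite{BHZ,AIKN,HIM}. Recognition then means finding, among $L$ stored flats of dimension $k$ in $\R^N$, the one closest to a query flat of dimension $j$.

For $j=k=0$, a $(1+\eps)$-approximate answer can be found in time polynomial in $N$ and $\log L$, using polynomial space \cite{IM,KOR}. The method compresses the query to $O(\eps^{-2}\log L)$ bits and looks up the answer. It does not carry over to flats, because flats are unbounded: however finely a direction is rounded, distant points move arbitrarily far.

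Two lines of work have addressed this difficulty. For point queries, Magen \cite{Magen} obtained polylogarithmic time with quasi-polynomial space, and Mahabadi \cite{Mah} made the space polynomial for $k=1$. For flat queries on points, Andoni, Indyk, Krauthgamer and Nguyen \cite{AIKN} and Mulzer, Nguyen, Seiferth and Stein \cite{MNSS} obtained polynomial space, but with query time above $L^{j/(j+1)}$. To our knowledge, the existence of a structure with both polynomial space and polylogarithmic time has remained open for every pair $(j,k)$ other than $(0,0)$ and $(0,1)$.

Our starting point is the proof by Li, Liu and Gu \cite{LLG} of the Restricted Isometry Property (RIP) for subspaces. They split a basis of one subspace into a component inside the other and an orthogonal remainder. The error caused by a Gaussian projection is proportional to the remainder, so it stays relative even for nearly coincident subspaces. We use this principle to decide which part of a query may be reduced to a few bits.

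\subsection{Main Results}

\begin{defi}[Distance between flats]
For flats $\Q,\X\subset\R^N$, let $D(\Q,\X)=\min\{\|q-x\|:q\in\Q,\ x\in\X\}$.
\end{defi}

\begin{defi}[Search structure]
A $(j,\eps)$-search structure for flats $\X_1,\dots,\X_L$ is a randomized data structure that, for each fixed $j$-dimensional flat $\Q$, returns with probability at least $1-1/L$ an index $i$ such that
\[
D(\Q,\X_i)\le(1+\eps)\min_lD(\Q,\X_l).
\]
The \emph{cost} of a data structure is a bound on both its size and its expected construction time.
\end{defi}

We work in the real RAM, with exact Gaussian samples and exact roots of polynomials of bounded degree. We assume neither general position nor a bound on the spread of the data.

\begin{thm}\label{thm-main}
Suppose $\X_1,\dots,\X_L\subset\R^N$ are flats of dimension at most $k$, where $L\ge2$. Let $j\ge0$ and $0<\eps\le1$. There is a $(j,\eps)$-search structure with each of the following pairs of bounds:
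\begin{enumerate}
\item[(a)] cost $cNL^{O((j+1)(k+1)+\eps^{-2})}$ and query time $c\,\eps^{-O(j+1)}N\log^2L$;
\item[(b)] cost $cNL^{O((j+1)(k+\eps^{-2}))}$ and query time $cN(\log L+\eps^{-2})\log L$.
\end{enumerate}
Here $c$ depends only on $j$ and $k$, and the constants in $O(\cdot)$ are absolute.
\end{thm}

In the two settings studied before, the query time can also be made polynomial in the dimension of the flats.

\begin{thm}\label{thm-poly}
In the setting of Theorem \ref{thm-main}, query time $(j+k+2)^{O(1)}\eps^{-2}N\log^2L$ is achieved
\begin{enumerate}
\item[(i)] for $j=0$, with cost $N2^{O(k/\eps^2)}L^{O(k+\eps^{-2})}$;
\item[(ii)] for $k=0$ and $j\ge1$, with cost $N2^{O(j^2/\eps^2)}L^{O(j^2+j/\eps^2)}$.
\end{enumerate}
\end{thm}

The method also handles segments, triangles and higher simplices.

\begin{cor}\label{cor-simplex}
Theorem \ref{thm-main}(a) holds for data simplices of dimension at most $k$ and query simplices of dimension $j$, with cost $cNL^{O((j+1)(j+k+1)+\eps^{-2})}$.
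\end{cor}

\subsection{Our Contribution}

Theorem \ref{thm-main} settles the question above for all $j$ and $k$. The proof has two parts.

First, we describe the query relative to a \emph{frame}, which consists of $O(j+1)$ vectors taken from the data flats. The frame has $O((j+1)(k+1))$ real coordinates, and we treat these exactly by point location. Everything else about the query is reduced to $O(\log L)$ bits, for fixed $j$, $k$ and $\eps$. For a good frame, this description determines the distance from every point of every data flat to the query within a factor $1\pm\eps$.

Second, we find a good frame in $O(\log L)$ table lookups. This is the harder part. A table of polynomial size can be indexed by only a bounded number of flats, so the search must forget nearly everything it has seen. Its tests are also correct only up to constant factors. We give an exchange rule, governed by a determinant, that makes progress under both restrictions.

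Both terms in the exponent of Theorem \ref{thm-main}(a) already appear in special cases. For points, space $L^{\Omega(\eps^{-2})}$ is necessary if only a constant number of cells is probed \cite{AIP}. Moreover, any multiplicative approximation decides whether $\Q$ meets a data flat. In $\R^{j+k+1}$ this is point location in a space of dimension $(j+1)(k+1)$, for which the general solution has size about $L^{(j+1)(k+1)}$ \cite{AAEZ}. We do not prove a matching lower bound.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{Comparison with earlier results for fixed $j$, $k$, $\eps$. Factors polynomial in $N$ are omitted, and $t>0$ is arbitrary. The parameters $\rho$ and $\sigma$ are explained in Section \ref{sec-related}.}\label{tab}
\begin{tabular}{lccll}
\toprule
 & query dim. & data dim. & space & query time\\
\midrule
\cite{IM,KOR} & $0$ & $0$ & $L^{O(\eps^{-2})}$ & $\log^{O(1)}L$\\
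\cite{Magen} & $0$ & $k$ & $2^{\log^{O(1)}L}$ & $\log^{O(1)}L$\\
\cite{Mah} & $0$ & $1$ & $L^{O(\eps^{-2})}$ & $\log^{O(1)}L$\\
\cite{AIKN} & $1$ & $0$ & $L^{O(\eps^{-2}+t^{-2})}$ & $L^{1/2+t}$\\
\cite{MNSS} & $j$ & $0$ & $L^{1+\sigma j/(j+1-\rho)+o(1)}$ & $L^{j/(j+1-\rho)+t}$\\
this work & $j$ & $k$ & $L^{O((j+1)(k+1)+\eps^{-2})}$ & $\log^2L$\\
\bottomrule
\end{tabular}
\end{table}

\subsubsection{Comparison with Point Queries on Flats}

Theorem \ref{thm-poly}(i) makes Magen's space bound polynomial for every fixed $k$; see Table \ref{tab}. Agarwal, Rubin and Sharir \cite{ARS} achieve space close to $L^{k+1}$, but for a fixed ambient dimension.

One consequence concerns sparse regression with a dictionary of $M$ atoms known in advance. Apply Theorem \ref{thm-poly}(i) to the $\binom Mk$ spans of $k$ atoms. This gives a $k$-term representation with error within $1+\eps$ of the optimum in time $(k+1)^{O(1)}\eps^{-2}N\log^2M$, at cost $NM^{O(k^2+k/\eps^2)}$. No incoherence is needed. The structure of Har-Peled, Indyk and Mahabadi \cite{HIM} is smaller, but needs time about $M^{k-1}$.

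\subsubsection{Comparison with Flat Queries on Points}

For line queries, Theorem \ref{thm-main} lowers the query time of \cite{AIKN} from $L^{1/2+t}$ to $\log^2L$, and the space remains $L^{O(\eps^{-2})}$. For larger $j$ it removes the factor $L^{j/(j+1)}$, which persists in \cite{MNSS} whichever structure for points is used there. When $j$ and $k$ are both positive, we know of no earlier high-dimensional structure with polynomial space, sublinear query time and a multiplicative guarantee.

\subsection{Organization}

Section \ref{sec-top} introduces frames and derives Theorem \ref{thm-main} from two core statements, Lemma \ref{lem-est} and Theorem \ref{thm-cover}. Section \ref{sec-tools} collects tools that do not depend on the rest of the paper. Section \ref{sec-point} treats the special case of a point query, and Section \ref{sec-cover} proves Theorem \ref{thm-cover} in general. Section \ref{sec-related} discusses the closest earlier work, and Section \ref{sec-concl} concludes. The remaining proofs are in the Appendix.

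\subsection{Notations}

We write $\Span(Z)$ for the column space of $Z$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|\cdot\|_{\rm F}$ the Frobenius norm. The letter $c$ denotes quantities that depend only on $j$ and $k$, while $c_1$ and $c_2$ are absolute constants. We fix
\[
m=4(j+1),\qquad s=j+m,\qquad t_{\max}=\lceil200(j+k+1)^2\log_2(L+1)\rceil,\qquad \beta=\frac1{4Lt_{\max}}.
\]
By appending zero coordinates we may assume $N\ge s$. A \emph{Gaussian matrix of accuracy $\delta\in(0,1]$} is a matrix $G\in\R^{n\times N}$ with independent $\mathcal N(0,1)$ entries, where
\begin{equation}\label{eq-n}
n=\lceil c_1\delta^{-2}\max\{j+k,\ln L\}\rceil
\end{equation}
and $c_1$ is fixed in Lemma \ref{lem-sign}. For a matrix $F$ with orthonormal columns, including the case of a single unit vector, put
\begin{equation}\label{eq-sketch}
\tilde F=\sqrt{\pi/2}\;n^{-1}G\T\sign(GF).
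\end{equation}
Once $G$ is stored, $\tilde F$ is determined by $n$ bits per column.

\section{Nearest Neighbor Search for Flats}\label{sec-top}

\subsection{Preliminary}

We identify $\R^N$ with the vectors of $\R^{N+1}$ whose last coordinate is zero. For a point $x\in\R^N$ let $\hat x=(x,1)$, and for a flat $\X$ let $\hX$ be the linear span of $\{\hat x:x\in\X\}$. We store an orthonormal basis of each $\hX_i$.

Write the query as $\Q=q_0+\Span(U)$, where $U\in\R^{N\times j}$ is orthonormal. Define a linear map $R$ and a quadratic form $A$ on $\R^{N+1}$ by
\begin{equation}\label{eq-R}
R(x,\tau)=(I-UU\T)(x-\tau q_0)\in\R^N,\qquad A(z)=\|Rz\|^2.
\end{equation}
Then $A(\hat x)=D^2(\Q,x)$. The map $R$ is idempotent with kernel $\hQ$, so $I-R$ has rank $j+1$. We call a vector $z$ \emph{admissible} if $A(z)\le1$.

\begin{defi}[Frame]
A \emph{frame} $(\K,Z)$ consists of a subspace $\K\subset\hQ$ and a matrix $Z$ with admissible columns such that $\K+\Span(Z)+\R^N=\R^{N+1}$. For $x\in\R^{N+1}$ let
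\begin{equation}\label{eq-B}
B(x)=\min\{\|a\|^2+\|r\|^2:\ r\in\R^N,\ x-Za-r\in\K\},
\end{equation}
and let $a(x)$, $r(x)$ be the minimizer. The frame \emph{covers} $\X_i$ if $B\le31A$ on $\hX_i$.
\end{defi}

Thus $r(x)$ is the part of $x$ that the frame does not explain. Covering says that $r(x)$ and $a(x)$ are at most a constant times the distance to the query. The subspace $\K$ accounts for flats that meet $\Q$ or share a direction with it.

Let $E$ be the matrix of the inclusion $\R^N\subset\R^{N+1}$, and let $H$ be an orthonormal basis of $\K^\perp$. For any matrix $Z$ define the \emph{potential}
\[
\Psi(\K,Z)=\det\big(H\T(ZZ\T+EE\T)H\big).
\]
It is positive exactly when $\K+\Span(Z)+\R^N=\R^{N+1}$, and appending columns never decreases it.

\begin{lem}\label{lem-basic}
For every frame the following hold.
\begin{enumerate}
\item[(1)] The minimizer in \eqref{eq-B} is unique and linear in $x$. The quadratic form $B$ has kernel $\K$.
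\item[(2)] Enlarging $\K$ or appending columns to $Z$ does not increase $B$.
\item[(3)] Appending a column $z$ multiplies $\Psi$ by $1+B(z)$. Deleting a column $z$ multiplies it by $1-B(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
The constraint in \eqref{eq-B} is $P\binom ar=H\T x$, where $P=H\T[Z,E]$ has full row rank. The minimizer is $P\T(PP\T)^{-1}H\T x$, and $B(x)=x\T H(PP\T)^{-1}H\T x$. This gives (1). Part (2) follows from \eqref{eq-B}. Since $\Psi=\det PP\T$, part (3) is the matrix determinant lemma.
\end{proof}

\begin{defi}[Data frame]
A \emph{data frame} is a frame in which $Z$ has $m$ columns, $\K$ is given by a basis $Z_0$, and each column of $[Z,Z_0]$ lies in a specified $\hX_i$. Its \emph{address} is the list of these indices $i$. Its \emph{position} $\theta$ is the list of the coordinates of the columns in the stored bases.
\end{defi}

A data frame has at most $5(j+1)$ columns. So there are $L^{O(j+1)}$ addresses, and $\theta$ has at most $5(j+1)(k+1)$ entries.

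\subsection{Theoretical Results}

Fix a data frame. The columns of $RZ$ are orthogonal to $U$. By Gram--Schmidt we obtain an orthonormal matrix $F=[U,V]\in\R^{N\times s}$ and an $m\times m$ matrix $C$ with $RZ=VC$. The splitting $Z=(I-R)Z+VC$ into a part inside $\hQ$ and a remainder is our counterpart of the decomposition in \cite{LLG}.

By admissibility the entries of $C$ lie in $[-1,1]$. Round them toward zero to multiples of $\delta/m$. The resulting matrix $\tilde C$ satisfies $\|\tilde C-C\|\le\delta$. Let $G$ have accuracy $\delta$, and let $\tilde F=[\tilde U,\tilde V]$ be given by \eqref{eq-sketch}. The \emph{key} consists of the address, $\tilde C$, and $\sign(GF)$. The number of possible keys is at most
\begin{equation}\label{eq-keys}
L^{O(j+1)}\,(3m/\delta)^{m^2}\,2^{ns}.
\end{equation}
We store keys in a trie, so a lookup takes time linear in the length of the key.

For $a=a(x)$ and $r=r(x)$ we have $Rx=VCa+(I-UU\T)r$. Therefore
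\begin{equation}\label{eq-A}
A(x)=\|Ca\|^2+2\langle Ca,V\T r\rangle+\|r\|^2-\|U\T r\|^2.
\end{equation}
We estimate this by
\begin{equation}\label{eq-At}
\tilde A(x)=\|\tilde Ca\|^2+2\langle\tilde Ca,\tilde V\T r\rangle+\|r\|^2-\|\tilde U\T r\|^2.
\end{equation}
The first core statement bounds the error without any dependence on $\|x\|$.

\begin{lem}\label{lem-est}
Suppose $G$ has accuracy $\delta$ and is independent of the data frame. With probability at least $1-\beta$,
\[
|\tilde A(x)-A(x)|\le16\delta\,\big(A(x)+B(x)\big)\qquad\text{for all $i$ and all }x\in\hX_i.
\]
\end{lem}

The proof is in Appendix \ref{app-est}. The next remark explains why the estimate can be tabulated.

\begin{rem}\label{rem-table}
Fix $G$, a key and an index $i$, and let $x\in\hX_i$. Write $r=x-Za-Z_0a_0$. Then \eqref{eq-B} is a least squares problem in $(a,a_0)$, with the single constraint that the last coordinate of $r$ vanishes. Its solution is unique, since $Z_0$ is a basis.

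The objective, the constraint and $\tilde F\T r$ are polynomials of bounded degree in $\theta$, $a$, $a_0$ and the $k+1$ or fewer coordinates of $x$. Their coefficients are inner products of vectors determined by $G$, the key and $i$, and can be computed in time $cnN$ without knowing the query.

Now take any condition on $\theta$ that is stated through these quantities, for one or two flats, by a first-order formula of length at most $c$. By quantifier elimination \cite{BPR}, it defines a semialgebraic set of complexity at most $c$. This complexity does not depend on $N$, $L$ or $\delta$.
\end{rem}

If the frame covers every flat, Lemma \ref{lem-est} gives a relative error. The second core statement says that such a frame can be found quickly. It is proved in Section \ref{sec-cover}.

\begin{thm}\label{thm-cover}
Suppose $\ln L\ge j+k$. There is a structure of cost $cNL^{O((j+1)(k+1))}$ that, for each fixed $\Q$, computes a data frame in time $cN\log^2L$. With probability at least $1-1/(2L)$ this frame covers all of $\X_1,\dots,\X_L$.
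\end{thm}

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-mainproof}

If $\ln L<j+k$, we scan all flats in time $cN$. Otherwise \eqref{eq-n} gives $n=O(\delta^{-2}\ln L)$. Apply Theorem \ref{thm-cover} and condition on its output, which we assume covers every flat. Put $\delta=\eps/1600$, and let $G$ be an independent matrix of accuracy $\delta$. In counting keys we use that any power of $1/\eps$ whose exponent depends only on $j$ is at most $c2^{1/\eps}\le cL^{1/\eps}$.

\medskip\noindent\textbf{Part (b).}
By Lemma \ref{lem-est} and covering, $|\tilde A-A|\le512\delta A\le(\eps/3)A$ on every $\hX_i$. Hence
\[
\phi_i=\inf_{x\in\X_i}\tilde A(\hat x)
\]
is within a factor $1\pm\eps/3$ of $D^2(\Q,\X_i)$. Since $(1+\eps/3)/(1-\eps/3)\le1+\eps$, any index minimizing $\phi_i$ is a correct answer.

For a fixed key, $\phi_i$ is a function of $\theta$, and Remark \ref{rem-table} applies to the sets $\{\phi_i<\phi_l\}$. For every key we build the minimization structure of Corollary \ref{cor-min}. By \eqref{eq-keys} the total cost is as claimed. A query computes its key in time $cN\eps^{-2}\log L$ and finds the minimizer in time $c\log^2L$.

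\medskip\noindent\textbf{Part (a).}
Here we compress one direction at a time. Fix a $\delta$-net of the unit sphere of $\R^s$ with at most $c\delta^{-s}$ points. For a net point $u$ let $f=Fu$, and define $\tilde f$ by \eqref{eq-sketch}. The \emph{short key} consists of the address, $\tilde C$, $u$ and $\sign(Gf)$. There are $cL^{O(j+\eps^{-2})}$ short keys.

For $x\in\X_i$ write $a=a(\hat x)$ and $r=r(\hat x)$, and define
\begin{equation}\label{eq-phi}
\phi_i^u=\inf\Big\{\|r\|^2-2\lambda\langle\tilde f,r\rangle+\lambda^2:\ x\in\X_i,\ b\in\R^j,\ \lambda\ge0,\ \|(b,-\tilde Ca)-\lambda u\|\le\delta\lambda\Big\},
\end{equation}
with $\inf\emptyset=\infty$. Remark \ref{rem-table} applies with $\tilde f$ in place of $\tilde F$. For every short key we build the structure of Corollary \ref{cor-min}. A query finds a minimizer of $\phi_i^u$ for each $u$, computes the true distances to these candidates, and returns the best. The cost and the time are as claimed.

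For correctness, put $w=F(b,-Ca)$ and $\Delta=\|r-w\|$. Then
\[
r-w=R\hat x+U(U\T r-b),\qquad\text{so}\qquad\min_b\Delta=D(\Q,x).
\]
Choose $i^*$, $x^*\in\X_{i^*}$ and $b^*$ for which $\Delta$ equals the optimal distance $D^*$. Let $\lambda^*=\|(b^*,-\tilde Ca(\hat x^*))\|$, and choose a net point $u$ for which $(x^*,b^*,\lambda^*)$ is feasible in \eqref{eq-phi}. This $u$ does not depend on $G$. By Lemma \ref{lem-sign}, with probability at least $1-\beta$ we have $|\langle\tilde f-f,r\rangle|\le\delta\|r\|$ on every subspace $r(\hX_i)$.

Take any $i$ and any feasible triple for this $u$. Covering gives $\|a\|,\|r\|\le6\Delta$, and so $\|w\|\le7\Delta$. Feasibility gives
\[
\|\lambda f-w\|\le\delta\lambda+\delta\|a\|\le\delta\lambda+6\delta\Delta.
\]
It follows that $\lambda\le8\Delta$, and then that $\|\lambda f-w\|\le14\delta\Delta$. The objective in \eqref{eq-phi} differs from $\|r-\lambda f\|^2$ by at most $2\lambda\delta\|r\|\le96\delta\Delta^2$. Hence it differs from $\Delta^2$ by at most
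\[
(96\delta+28\delta+196\delta^2)\Delta^2\le(\eps/3)\Delta^2.
\]
Thus $\phi_i^u\ge(1-\eps/3)D^2(\Q,\X_i)$ for every $i$, and $\phi_{i^*}^u\le(1+\eps/3)(D^*)^2$. The candidate found for this $u$ is a correct answer.

In both parts the failure probability is at most $1/(2L)+\beta+(L+1)^{-3}\le1/L$. \qed

\section{Concentration Inequalities and Point Location}\label{sec-tools}

The first tool is a one-bit form of the RIP for a finite family of subspaces.

\begin{lem}\label{lem-sign}
There is an absolute constant $c_1$ in \eqref{eq-n} for which the following holds. Let $F\in\R^{N\times p}$ be orthonormal. Let $\mathcal S_1,\dots,\mathcal S_L\subset\R^N$ be subspaces of dimension at most $d$, where $p+d\le5(j+k+1)$. If $G$ has accuracy $\delta$, then with probability at least $1-\beta$,
\[
\|(\tilde F-F)\T r\|\le\delta\|r\|\qquad\text{for all $i$ and all }r\in\mathcal S_i.
\]
\end{lem}

The second tool is backward analysis, in the style of Seidel \cite{Seidel}. Both lemmas are proved in the Appendix.

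\begin{lem}\label{lem-back}
Let $\omega$ be a function on the subsets of an $L$-element set, and let $\mu\ge1$. Suppose each nonempty subset has at most $\mu$ elements whose removal changes $\omega$. Order the set uniformly at random, and let $\I_h$ consist of the first $h$ elements. With probability at least $1-(L+1)^{-3}$, at most $(\mu+3)\log_2(L+1)$ indices $h\ge1$ satisfy $\omega(\I_h)\ne\omega(\I_{h-1})$.
\end{lem}

We also use two known structures for exact search in low dimension.

\begin{lem}[\cite{AAEZ}]\label{lem-loc}
Consider $L$ semialgebraic sets of complexity at most $b$ in $\R^\nu$, with weights in a semigroup whose operation takes constant time. There is a structure of cost $O_{b,\nu}(L^{\nu+1})$ that returns the total weight of the sets containing a query point in time $O_{b,\nu}(\log L)$.
\end{lem}

With indices as weights and the minimum as the operation, this structure returns the first set that contains the query point.

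\begin{cor}\label{cor-min}
Let $\phi_1,\dots,\phi_L:\R^\nu\to[-\infty,\infty]$, and suppose each set $\{\phi_i<\phi_l\}$ is semialgebraic of complexity at most $b$. There is a structure of cost $O_{b,\nu}(L^{\nu+2})$ that, for each fixed $\theta$, finds an index minimizing $\phi_i(\theta)$ in time $O_{b,\nu}(\log^2L)$, with probability at least $1-(L+1)^{-3}$.
\end{cor}

\begin{proof}
Renumber the functions in a fresh random order. For each $l$, use Lemma \ref{lem-loc} to find the first $i$ with $\phi_i(\theta)<\phi_l(\theta)$. Start from $l=1$ and repeatedly replace $l$ by this $i$. The walk visits exactly the indices at which the running minimum drops. By Lemma \ref{lem-back} with $\mu=1$, we may stop after $4\log_2(L+1)$ steps.
\end{proof}

\begin{lem}[\cite{Meiser,EHKS}]\label{lem-meiser}
For $h\ge2$ hyperplanes in $\R^\nu$ there is a search tree of cost $(\nu h)^{O(\nu)}$ that takes a query point to a leaf in time $(\nu+1)^{O(1)}\log h$. The leaf determines the sign of the point with respect to every hyperplane.
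\end{lem}

This is Meiser's tree, as analyzed in \cite{EHKS}, built from $1/(\nu+1)$-cuttings. Each node samples $(\nu+1)^{O(1)}$ hyperplanes and has $(\nu+1)^{O(\nu)}$ children, and the depth is at most $1+\log h/\log(\nu+1)$.

\section{Proof of Theorem \ref{thm-poly}(i)}\label{sec-point}

For a point query $q$, a single data flat can play the role of the frame. If $L\le k$ we scan all flats, so assume $L>k$. Write $D_i=D(q,\X_i)$ and put $\delta=\eps/180$.

\medskip\noindent\textbf{Step 1)} We estimate all distances relative to one reference flat $\X_o$.

If $D_o=0$ we are done. Otherwise write $q=p+\rho f$, where $p$ is the nearest point of $\X_o$, $\rho=D_o$ and $\|f\|=1$. Let $U_i$ and $R_i$ be defined for $\X_i$ as $U$ and $R$ are for $\Q$ in \eqref{eq-R}. Put $z=\hat p/\rho\in\hX_o$ and $y_i=R_iz$. Then $R_i\hat q/\rho=y_i+(I-U_iU_i\T)f$, so
\begin{equation}\label{eq-point}
D_i^2/\rho^2=\|y_i\|^2+2\langle y_i,f\rangle+1-\|U_i\T f\|^2.
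\end{equation}
We will estimate $\psi_i=\min\{1,D_i^2/\rho^2\}$. Note that $\psi_i=1$ whenever $\|y_i\|\ge2$.

Fix an orthonormal basis of $R_i\hX_o$, and a grid in $[-2,2]$ that contains both endpoints and has spacing at most $\delta/(k+1)$. Each coordinate of $y_i$ is linear in $z$. Equating coordinates with grid values gives $O((k+1)^2L/\delta)$ hyperplanes in $\hX_o$, to which we apply Lemma \ref{lem-meiser}. For each $i$, the leaf of $z$ either shows that a coordinate of $y_i$ lies outside $[-2,2]$, or gives a vector $\tilde y_i\in R_i\hX_o$ within $\delta$ of $y_i$.

In the first case, or if $\|\tilde y_i\|>3$, set $\tilde\psi_i=1$; this value is exact. Otherwise let $\tilde\psi_i$ be the minimum of $1$ and the right side of \eqref{eq-point} evaluated at $\tilde y_i$ and $\tilde f$. Apply Lemma \ref{lem-sign} to $f$ and the subspaces $R_i\hX_o+\Span(U_i)$. The three variable terms of \eqref{eq-point} then change by at most $7\delta$, $8\delta$ and $3\delta$. So with probability at least $1-\beta$,
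\begin{equation}\label{eq-psi}
|\tilde\psi_i-\psi_i|\le18\delta=\eps/10\qquad\text{for all }i.
\end{equation}
The numbers $\tilde\psi_i$ depend only on $o$, the leaf and $\sign(Gf)$. For each such triple we store the first $i$ with $\tilde\psi_i\le1/2$, if there is one, and an index minimizing $\tilde\psi_i$.

\medskip\noindent\textbf{Step 2)} We improve the reference flat.

The flats are numbered in random order before the tables are built, and each round has its own Gaussian matrix and tables. Start from $o=1$, and in each round move to the first $i$ with $\tilde\psi_i\le1/2$. Assume \eqref{eq-psi} holds in every round. Then each move multiplies $\rho^2$ by at most $0.6$.

Let $h$ be the largest index visited so far, and let $M_h=\min_{i\le h}D_i^2$. We claim that $M_h\le\rho^2\le1.5M_h$ always holds, and that every move lowers $M_h$. The inequalities hold at the start. After a move to $i$ we have $D_i^2\le0.6\rho^2\le0.9M_h$, so $i>h$ and the minimum drops. Every $l<i$ has $D_l^2\ge0.4\rho^2\ge D_i^2/1.5$, which restores the inequalities. By Lemma \ref{lem-back} with $\mu=1$, there are at most $4\log_2(L+1)$ rounds, except with probability $(L+1)^{-3}$. We stop the search at this limit.

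When no move is available, $\psi_l\ge0.4$ for every $l$. The stored minimizer $i$ then satisfies
\[
\psi_i\le\min_l\psi_l+\eps/5\le(1+\eps)\min_l\psi_l.
\]
We return the nearer of $\X_i$ and $\X_o$. Its squared distance is $\rho^2\psi_i$, and the optimal squared distance is $\rho^2\min_l\psi_l$.

The failure probability is at most $t_{\max}\beta+(L+1)^{-3}\le1/L$. The tables of one round have $L\,2^n((k+1)L/\eps)^{O(k+1)}$ entries, which gives the stated cost because $L>k$. One round takes time $O(N(n+k))+(k+2)^{O(1)}\log(L/\eps)$. \qed

\section{Proof of Theorem \ref{thm-cover}}\label{sec-cover}

For a general query, no single distance measures progress, and we use the potential $\Psi$ instead. The following lemma keeps the frame small. It is proved in Section \ref{sec-prune}.

\begin{lem}\label{lem-prune}
In any frame in which $Z$ has at least $m$ columns, some column $z$ satisfies $B(z)\le3/4$.
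\end{lem}

To \emph{prune} a frame is to delete a column of smallest $B$, and to repeat this until $m$ columns remain. By Lemmas \ref{lem-basic} and \ref{lem-prune}, each deletion keeps at least a quarter of the potential. In particular, the result is still a frame.

\subsection{Main Body}

\noindent\textbf{Step 1)} We build an approximate test for covering.

Number the flats in uniformly random order. Draw independent matrices $G_1,\dots,G_{t_{\max}}$ of accuracy $\delta=1/1600$, one for each round. Call $\X_i$ \emph{flagged} if $B(x)>20\tilde A(x)$ for some $x\in\hX_i$. By Remark \ref{rem-table}, for a fixed matrix and key this is a semialgebraic condition on $\theta$ of complexity at most $c$. For every matrix and key we build the structure of Lemma \ref{lem-loc}, which returns the first flagged index.

The frame in round $t$ is independent of $G_t$. By Lemma \ref{lem-est}, except with probability $t_{\max}\beta=1/(4L)$, we have $|\tilde A-A|\le(A+B)/100$ on every $\hX_i$ in every round. Assume this from now on.

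If $B>20\tilde A$ at a vector of $\hX_i$, then $1.2B>19.8A$ there. If $B\le20\tilde A$, then $0.8B\le20.2A$. Consequently:
\begin{enumerate}
\item[(F1)] If $\X_i$ is flagged, some $x\in\hX_i$ has $B(x)>14A(x)$.
\item[(F2)] If $\X_i$ is not flagged, it is covered.
\end{enumerate}

\noindent\textbf{Step 2)} We describe the search.

Start with $\K=\{0\}$. Take any $x\in\X_1$, and let $Z$ consist of $\hat x/\max\{1,\|R\hat x\|\}$ and $m-1$ zero columns, all assigned to $\X_1$. This is a data frame.

In each round, look up the first flagged index $i$. If there is none, stop; by (F2) the frame covers every flat. Otherwise choose a matrix $Y$ with at most $k+1$ columns in $\hX_i$ such that $RY$ is an orthonormal basis of $R\hX_i$. Every $x\in\hX_i$ then has the form
\begin{equation}\label{eq-Y}
x=Yv+\kappa,\qquad\kappa\in\hX_i\cap\hQ,\qquad A(x)=\|v\|^2.
\end{equation}
Update the frame as follows.
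\begin{enumerate}
\item Replace $\K$ by $\K+(\hX_i\cap\hQ)$, extending $Z_0$ by vectors of $\hX_i\cap\hQ$. If $Y$ is empty, the update is finished.
\item For the resulting frame, find a unit vector $v$ for which $B(Yv)$ is at least half its maximum over unit vectors. Put $y=Yv$.
\item Prune both $(\K,[Z,Y])$ and $(\K,[Z,y])$, and keep the result with the larger potential.
\end{enumerate}
The outcome is again a data frame. The second candidate guarantees the following.
\begin{equation}\label{eq-double}
\text{An update that leaves $\K$ unchanged at least doubles $\Psi$.}
\end{equation}
Indeed, write the vector from (F1) in the form \eqref{eq-Y}. Then $\kappa\in\K$, so $B(Yv)>14\|v\|^2$. In particular $Y$ is not empty, and $B(y)>7$. Appending $y$ multiplies $\Psi$ by more than $8$, and one deletion keeps at least a quarter.

\medskip\noindent\textbf{Step 3)} We compare the potential with the best value on a prefix of the flats.

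For a nonempty set $\I$ of flats, let $\K(\I)=\sum_{\X\in\I}(\hX\cap\hQ)$. Let $\Psi^*(\I)$ be the maximum of $\Psi(\K(\I),Z')$ over all $Z'$ with $m$ admissible columns, each lying in $\hX$ for some $\X\in\I$. The potential depends on the columns only modulo $\K(\I)$. By \eqref{eq-Y} they then range over a compact set, so the maximum is finite and attained.

Let $\I_h=\{\X_1,\dots,\X_h\}$ and $\Gamma=5m+2(k+1)$. We claim that after each update, if $h$ is the largest index returned so far, then
\begin{equation}\label{eq-inv}
\K=\K(\I_h),\qquad 2^{-\Gamma}\Psi^*(\I_h)\le\Psi(\K,Z)\le\Psi^*(\I_h).
\end{equation}
All columns come from the first $h$ flats, so the upper bound follows once $\K=\K(\I_h)$ is known. We prove the rest by induction, taking $h=0$ before the first update.

Suppose an update uses an index $i\le h$. Then $h$ and $\K$ do not change, and \eqref{eq-inv} persists by \eqref{eq-double}.

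Suppose instead that $i>h$. The flats before $\X_i$ are not flagged, so $B\le31A$ on each of them. For $l<i$, the form $B$ therefore vanishes on $\hX_l\cap\hQ$, which means that this subspace already lies in $\K$. The update thus produces $\K=\K(\I_i)$.

Now consider the frame $(\K,[Z,Y])$ before pruning. Its form $B$ is at most $31$ on every admissible vector of the first $i$ flats. For $l<i$ this follows from Lemma \ref{lem-basic}(2). For $\X_i$ it follows from \eqref{eq-Y}, because $B(Yv+\kappa)\le\|v\|^2$. Let $Z'$ attain $\Psi^*(\I_i)$, and append its columns one at a time. Lemma \ref{lem-basic} gives
\[
\Psi^*(\I_i)=\Psi(\K,Z')\le\Psi(\K,[Z,Y,Z'])\le32^m\,\Psi(\K,[Z,Y]).
\]
Pruning $[Z,Y]$ loses a factor of at most $4^{k+1}$. Since $32^m4^{k+1}=2^\Gamma$, this proves \eqref{eq-inv}.

\medskip\noindent\textbf{Step 4)} We count the rounds and the resources.

Put $\omega(\I)=(\K(\I),\Psi^*(\I))$, and give $\omega(\emptyset)$ a separate value. At most $j+1$ flats of $\I$ suffice to generate $\K(\I)$, and at most $m$ supply the columns of a maximizer. Removing any other flat leaves $\omega(\I)$ unchanged. Apply Lemma \ref{lem-back} with $\mu=5(j+1)$. Except with probability $(L+1)^{-3}$, the sequence $\omega(\I_1),\dots,\omega(\I_L)$ consists of at most $(5j+8)\log_2(L+1)$ constant runs.

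The index $h$ never decreases. While it stays in one run, $\K$ is fixed and, by \eqref{eq-inv}, $\Psi$ stays in an interval whose endpoints have ratio $2^\Gamma$. By \eqref{eq-double}, at most $\Gamma+1$ updates end in that run. The number of rounds is therefore at most
\[
(\Gamma+1)(5j+8)\log_2(L+1)+1\le t_{\max}.
\]
We stop after $t_{\max}$ rounds in any case. The failure probability is at most $1/(4L)+(L+1)^{-3}\le1/(2L)$.

An update takes time $N(j+k+2)^{O(1)}$. Values of $B$ are least squares problems in $O(j+k+1)$ unknowns, and the two potentials are compared through Lemma \ref{lem-basic}(3). To find $v$, let $P$ be the $d\times d$ matrix of the form $v\mapsto B(Yv)$, and assume $P\ne0$. Some column of $P^d$ has Rayleigh quotient at least $\tr P^{2d+1}/\tr P^{2d}$. By the power mean inequality this is at least $d^{-1/(2d)}\|P\|\ge\|P\|/2$.

Finally, $\ln L\ge j+k$ gives $n=O(\ln L)$. By \eqref{eq-keys} there are $cL^{O(j+1)}$ keys per round, so the cost is $cNL^{O((j+1)(k+1))}$. A round takes time $cN\log L$, and $t_{\max}\le c\log L$. \qed

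\subsection{Proof of Lemma \ref{lem-prune}}\label{sec-prune}

Let $Z$ have $p\ge4(j+1)$ columns $z_1,\dots,z_p$. Consider the quadratic form $g(a)=B(Za)$ on $\R^p$, whose trace is $\sum_lB(z_l)$. Taking $r=0$ in \eqref{eq-B} shows that $g(a)\le\|a\|^2$.

Let $\mathcal A$ be the kernel of $(I-R)Z$. It has codimension at most $j+1$. For $a\in\mathcal A$ we have $Za=RZa\in\R^N$. So the representation $Za=Z(a/2)+RZa/2$ is allowed in \eqref{eq-B}, and
\[
g(a)\le\tfrac14\big(\|a\|^2+\|RZa\|^2\big)\qquad(a\in\mathcal A).
\]
Compute the trace of $g$ in an orthonormal basis that extends a basis of $\mathcal A$. Admissibility gives $\|RZ\|_{\rm F}^2\le p$, and therefore
\[
\sum_{l=1}^pB(z_l)\le(j+1)+\tfrac14\big(p+\|RZ\|_{\rm F}^2\big)\le\frac p4+\frac p2=\frac{3p}4.
\]
Some column thus has $B(z_l)\le3/4$. \qed

\section{Related Works}\label{sec-related}

The strongest earlier worst-case result for flat queries that we know of is the following.

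\begin{thm}[\cite{MNSS}]
Fix $j\ge1$, an approximation factor, and $t>0$. Suppose approximate nearest neighbor search for points can be done with query time $O(L^\rho+N\log L)$ and space $O(L^{1+\sigma}+N\log L)$. Then $j$-flat queries on $L$ points can be answered in expected time $O(N^{O(1)}L^{j/(j+1-\rho)+t})$, with space $O(N^{O(1)}L^{1+j\sigma/(j+1-\rho)}+L\log^{O(1/t)}L)$.
\end{thm}

That construction, following \cite{AIKN}, divides the data in advance into clusters lying near flats. Within a cluster it also treats the directions along the flat separately from the others. A query may have to visit every cluster. Our frame is chosen at query time and serves all the data at once, which is what permits logarithmically many lookups. The price is a much larger polynomial space bound, and we do not improve \cite{MNSS} in the regime of near-linear space. Line queries have recently also been studied in the setting of proximity graphs \cite{XYL}.

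Li, Liu and Gu \cite{LLG} show that a Gaussian matrix with $O_\eps(\max\{d,\ln L\})$ rows preserves the projection Frobenius norm distances among $L$ subspaces of dimension at most $d$. From that work we take the principle that the error should be charged only to the component outside a reference subspace. It appears in \eqref{eq-A} and \eqref{eq-point}. That random projections preserve distances from points to flats goes back to Magen \cite{Magen}.

Several other ingredients have known sources. Tables indexed by a short sketch are from \cite{IM,KOR}. Sign sketches and the estimator \eqref{eq-sketch} are from \cite{Charikar,PV}. Mahabadi \cite{Mah} also improves a candidate over logarithmically many rounds. Choosing reference vectors by volume occurs in \cite{MNSS}, and exchanging them to increase a determinant is how barycentric spanners are computed \cite{AK}. Repeatedly finding the first violated constraint in a random order comes from low-dimensional linear programming and its query version \cite{Seidel,Chan}. What we add is the frame \eqref{eq-B}, the pruning lemma, and the invariant \eqref{eq-inv}. Together they let such a search run on approximate tests with a state of bounded size.

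\section{Conclusion}\label{sec-concl}

For all fixed $j$ and $k$, approximate nearest neighbor search between $j$-dimensional and $k$-dimensional flats is possible with polynomial space and query time $O(N\log^2L)$. The exponent of the space bound is the sum of a term for exact incidence and a term for ordinary approximate search. Our constants are large, and the guarantee is for queries chosen independently of the random bits. We leave open the optimal trade-off between space and time, and whether the query time can be polynomial in $j$ and $k$ when both grow.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem-est}}\label{app-est}

By Lemma \ref{lem-basic}(1), each $r(\hX_i)$ is a subspace of dimension at most $k+1$. Apply Lemma \ref{lem-sign} to $F$ and these subspaces. Fix $x\in\hX_i$ and put $\eta^2=A(x)+B(x)$. Then
\[
\|a\|,\ \|r\|,\ \|U\T r\|,\ \|V\T r\|\le\eta,\qquad\|Ca\|\le\|Rx\|+\|r\|\le2\eta.
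\]
In passing from \eqref{eq-A} to \eqref{eq-At}, each of the vectors $Ca$, $V\T r$ and $U\T r$ moves by at most $\delta\eta$. The first, second and fourth terms therefore change by at most $(4\delta+\delta^2)\eta^2$, $2(3\delta+\delta^2)\eta^2$ and $(2\delta+\delta^2)\eta^2$. The sum is at most $16\delta\eta^2$. \qed

\subsection{Proof of Lemma \ref{lem-sign}}

Let $g$ be a row of $G$, written as a column, and put $\chi=\sign(F\T g)$. Since $F$ is orthonormal, $\chi$ consists of independent uniform signs. The component of $g$ orthogonal to $\Span(F)$ is centered and independent of $\chi$. Hence $\mathbb E[g\chi\T]=\sqrt{2/\pi}\,F$.

For unit vectors $u$ and $r$, the number $r\T\tilde Fu$ is the average of $n$ independent copies of $\sqrt{\pi/2}\,\langle g,r\rangle\langle\chi,u\rangle$. This variable has mean $r\T Fu$. It is a product of two sub-Gaussian variables, so its subexponential norm is bounded by an absolute constant. Bernstein's inequality \cite[Chapter 2]{Ver} gives
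\[
\mathbb P\big(|r\T(\tilde F-F)u|>\delta/2\big)\le2{\rm e}^{-c_2\delta^2n}.
\]
The unit spheres of $\R^p$ and $\mathcal S_i$ have $1/4$-nets of sizes at most $9^p$ and $9^d$. The norm of a bilinear form is at most twice its largest absolute value on such nets. The failure probability is therefore at most $2L\,9^{p+d}{\rm e}^{-c_2\delta^2n}$. Both $p+d$ and $\ln(2L/\beta)$ are $O(\max\{j+k,\ln L\})$, so this is at most $\beta$ when $c_1$ is large enough. \qed

\subsection{Proof of Lemma \ref{lem-back}}

Let $\xi_h$ be the indicator of $\omega(\I_h)\ne\omega(\I_{h-1})$. The sets $\I_h,\dots,\I_L$ determine $\xi_{h+1},\dots,\xi_L$. Given these sets, the $h$th element is uniform in $\I_h$, so $\xi_h=1$ with conditional probability at most $\mu/h$. Therefore
\[
\mathbb E\,2^{\sum_h\xi_h}\le\prod_{h=1}^L\Big(1+\frac\mu h\Big)\le\prod_{h=1}^L\Big(1+\frac1h\Big)^\mu=(L+1)^\mu.
\]
Markov's inequality gives the claim. \qed

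\subsection{Proof of Theorem \ref{thm-poly}(ii)}

If $L\le j$ we scan all points. Otherwise we run the search of Section \ref{sec-cover}, followed by part (b) of Section \ref{sec-mainproof}. Their correctness does not use $\ln L\ge j+k$, which served only to bound the resources. We replace the semialgebraic structures by hyperplane structures as follows.

Fix a Gaussian matrix and a key. Let $\mathcal V$ be the span of the $\hX_i$ in the address, the columns of $\tilde F$, and the last coordinate vector. It has dimension $O(j)$, and we store an orthonormal basis of it under the key.

Write $x=x'+x''$ with $x'\in\mathcal V$ and $x''\perp\mathcal V$, so that $x''\in\R^N$. A pair $(a,r)$ is feasible for $x$ in \eqref{eq-B} exactly when $(a,r-x'')$ is feasible for $x'$, and in that case $r-x''\in\mathcal V$. Hence $a(x)=a(x')$ and $r(x)=r(x')+x''$, which gives
\[
B(x)=B(x')+\|x''\|^2,\qquad\tilde A(x)=\tilde A(x')+\|x''\|^2.
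\]

Let $x_1,\dots,x_L$ be the data points. The only tests needed are $B(\hat x_i)>20\tilde A(\hat x_i)$ and $\tilde A(\hat x_i)<\tilde A(\hat x_l)$. By the last display, they are affine inequalities in the $O(j^2)$ entries of the matrices of $B$ and $\tilde A$ on $\mathcal V$, with coefficients determined by the key. We apply Lemma \ref{lem-meiser} to these $O(L^2)$ inequalities. At each leaf we store the first flagged index and a minimizer of $\tilde A(\hat x_i)$. A query computes the two matrices in time $N(j+2)^{O(1)}$ once it has $\tilde F$.

Each tree has cost $(jL)^{O(j^2)}$, and $ns=O(\eps^{-2}j(j+\ln L))$. With \eqref{eq-keys} and $L>j$, this gives the stated cost. There are at most $t_{\max}+1$ lookups, which gives the stated time. \qed

\subsection{Proof of Corollary \ref{cor-simplex}}

Apply Theorem \ref{thm-cover} to the affine hulls of the simplices, and use the notation of part (a) of Section \ref{sec-mainproof}. For fixed $x$, the point $q=x-(r-w)$ runs through $\Q$ as $b$ runs through $\R^j$, and $\Delta=\|x-q\|$. Let $S(x,\tau)=U\T(x-\tau q_0)$, and let $a_0$ be as in Remark \ref{rem-table}. Then $\hat q=Za+Z_0a_0+w$, so the coordinates of $q$ in $\Q$ are
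\[
S\hat q=SZa+SZ_0a_0+b.
\]
Append to $\theta$ the entries of $S[Z,Z_0]$ and the coordinates in $\Q$ of the vertices of the query simplex. These are $O((j+1)^2)$ further numbers.

We can now require in \eqref{eq-phi} that $x$ and $q$ lie in their simplices, using a formula of length at most $c$. The error bound in part (a) holds for each feasible triple separately. The proof therefore goes through with $x^*$ and $b^*$ taken from a closest pair of points of the simplices. \qed

\end{document}
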